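# The Minimax Regret of Throughput-Constrained Online Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** **Problem definition:** A decision-maker assigns $T$ jobs, drawn i.i.d. from an unknown distribution, to $m$ resources. Besides assignment costs, she pays a convex $L$-Lipschitz penalty on each resource's cumulative consumption at the end of each of $K$ epochs. Hssaine, Topaloglu and van Ryzin proved an $O(K^{5/2}\sqrt T)$ regret bound for this problem and asked for matching bounds in $K$. **Methodology/results:** We show that for any fixed number of resources the minimax regret is $\Theta(LK\sqrt T)$, uniformly over $2\le K\le T$. Our algorithm has regret $O(LK\sqrt{m\min\{m,K\}T})$. The constant is absolute, so the bound depends neither on the number of job types nor on the size of the assignment costs. For long horizons, the dependence on $m$ is also optimal up to a factor of order $\sqrt{\log 2m}$. The algorithm uses sparse connectivity certificates to postpone the few assignments that would be costly to undo. **Managerial implications:** Worst-case regret grows in proportion to the number of times targets are audited. While forecasts are poor, it suffices to hold back a small reserve of the assignments that the current plan does not repeat later.

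## 1. Introduction

In many operations the timing of a resource's use matters as much as its total. A packing line that receives a day's work in one hour is first congested and then idle. Planners therefore give each resource a schedule of cumulative targets, and an online controller must weigh adherence to these targets against the cost of each assignment.

Hssaine et al. (2024) formalized this task as the *throughput-constrained online resource allocation problem*. They showed that myopic policies and the natural primal-dual policy can have linear regret. They then obtained regret $O(K^{5/2}\sqrt T)$ using *proxy assignments*, which record what would be done with the current arrival in each future epoch. Hourly targets already give $K=24$, so the exponent of $K$ matters. They conjectured that it is suboptimal and asked for matching upper and lower bounds. This paper provides them.

### 1.1 Main Contributions

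Our main result (Theorem 1) is an algorithm with expected regret
$$O\Big(LK\sqrt{m\min\{m,K\}\,T}\Big)$$
for all $m$ and all $1\le K\le T$. The earlier bound hides factors that depend on the number of types and on the largest assignment cost. Ours does not, and it allows infinitely many types.

We prove two lower bounds for $K\ge2$. Regret $\Omega(LK\sqrt{mT})$ is unavoidable even with a known distribution and zero assignment costs (Proposition 1). This settles the dependence on $K$ and $T$. With an unknown distribution and a long horizon, the upper bound is tight in all parameters up to a factor $O(\sqrt{\log 2m})$ (Proposition 2). We do not close this last gap.

The main difficulty is that early decisions rest on few observations, yet affect every later penalty. Our algorithm compares an arrival's proxy assignments over geometrically growing windows of future epochs, and occasionally implements a later proxy in place of the current one. A graph sparsification step chooses these substitutions so that forecast errors can be repaired soon after they are discovered.

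**Paper organization.** Related work is discussed next. Section 2 states the model, Section 3 gives the lower bounds, and Section 4 presents and analyzes the algorithm. Section 5 concludes. Appendix A proves Proposition 2.

### 1.2 Related Literature

**Regularized online allocation.** For a single epoch, Agrawal and Devanur (2015) and Balseiro et al. (2021) obtain $O(\sqrt T)$ regret, and Ma et al. (2022) obtain logarithmic regret under a growth condition. The multi-epoch model and the idea of proxy assignments are due to Hssaine et al. (2024), whose bound is the best we know of for this model. Bansak et al. (2024) penalize the backlogs of stationary queues, and Braverman et al. (2026) study adversarial budget pacing against a class of experts. Neither treats general time-varying penalties against the hindsight optimum.

**Re-solving.** Learning prices from a sample and updating them at geometric times follows Devanur and Hayes (2009) and Agrawal et al. (2014). Our substitutions are related in spirit to the thresholding of Bumpensanti and Wang (2020) and the conservativeness principle of Besbes et al. (2022). Those works concern end-of-horizon budgets, as do recent instance-dependent constant-regret results such as Li and Zhang (2026).

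**Techniques.** Lemma 2 is a weighted form of the sparse certificate of Nagamochi and Ibaraki (1992). Comparing network prices through the level sets of their difference is a standard device in discrete convex analysis (Murota 2003). Proposition 2 uses the moment-matching method of Lepski et al. (1999) and Cai and Low (2011).

## 2. Problem Formulation

**Notation.** Let $[m]=\{1,\dots,m\}$. The set of *options* is $\mathcal O=\{0\}\cup[m]$, where $0$ denotes rejection. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. A set *separates* two options if it contains exactly one of them.

**Arrival process.** An arrival is a cost vector $c\in(\mathbb R\cup\{\infty\})^{\mathcal O}$ with $c_0=0$. The value $c_i=\infty$ means that resource $i$ cannot serve it. Arrivals $c^1,\dots,c^T$ are i.i.d. with an unknown law $P$, under which the finite entries are bounded. The model of Hssaine et al. (2024) is the case in which $P$ has finite support.

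**Deviation costs.** There are $K$ epochs, each with $N=T/K\in\mathbb N$ periods. Epoch $k$ ends at $t_k=kN$. For each $k$ and $i\in[m]$ we are given a convex, $L$-Lipschitz function $g_{ki}:[0,1]\to\mathbb R_{\ge0}$ that vanishes at a target $\rho_{ki}$, where $L>0$. Put $h_{ki}(z)=t_k\,g_{ki}(z/t_k)$. This function is convex and $L$-Lipschitz, and we extend it to $\mathbb R$ with the same properties.

**Online control policy.** A policy $\pi$, possibly randomized, observes $c^t$ and irrevocably chooses an option $X^t$. Let $Z_i(t)$ count the assignments to resource $i$ through period $t$. The total cost is
$$V^\pi=\sum_{t=1}^Tc^t_{X^t}+\sum_{k=1}^K\sum_{i=1}^mh_{ki}(Z_i(t_k)).$$

**Offline benchmark.** Let $V^{\rm off}$ be the smallest cost achievable with all arrivals known, and let $\mathrm{Reg}=V^\pi-V^{\rm off}$. The minimax regret for given $(m,K,T,L)$ is $\mathcal R=\sup_g\inf_\pi\sup_P\mathbb E[\mathrm{Reg}]$.

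We use the following bound repeatedly. Over any $\tau$ periods, let $\xi\in\mathbb R^m$ be the vector of assignment counts minus the sum of their one-step conditional means. Martingale increments are orthogonal, so $\mathbb E\|\xi\|_2^2\le\tau$, and hence
$$\mathbb E\|\xi\|_1\le\sqrt{m\tau}.\tag{1}$$

## 3. Limits of Multi-Epoch Target Following

Throughout, $C_0$ is a sufficiently large absolute constant. For $K=1$, an $\Omega(\sqrt T)$ bound is already noted by Hssaine et al. (2024).

### 3.1 The Cost of Random Arrivals

**Proposition 1.** *Let $K\ge2$ and $T\ge C_0m$. There is an instance with zero assignment costs and $m+1$ types, whose probabilities are known and depend only on $m$, on which every policy has $\mathbb E[\mathrm{Reg}]\gtrsim LK\sqrt{mT}$.*

*Proof.* Type $i\in[m]$ has probability $q=1/(2m)$ and can use only resource $i$. The remaining type must be rejected. Let $k_1=\lfloor K/2\rfloor$, $u=k_1N\in[T/3,T/2]$, and $y_0=qu/2$. Define $\rho_k$ by $\rho_kt_k=y_0+q(t_k-u)$, and set
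$$g_{ki}(a)=\begin{cases}La/4,&k\le k_1,\\ L(\rho_k-a)^+,&k>3K/4,\\0,&\text{otherwise.}\end{cases}$$
The problem decomposes by resource, so the regret is a sum of $m$ nonnegative terms. Fix $i$, and put $y=Z_i(u)$ and $\sigma=\lceil\sqrt{qT}\rceil$.

Let $G$ be the event that type $i$ arrives at least $y_0+\sigma$ times in $[1,u]$ and at most $y_0-\sigma$ times in $(3u/4,u]$. These counts have means $2y_0$ and at most $y_0/2+1$. Chebyshev's inequality gives $\mathbb P(G)\ge1/2$.

Let $W(t)$ be the number of type $i$ arrivals in $(u,t]$, minus $q(t-u)$. Let $E^\pm$ be the event that $\pm W(t)\ge\sigma$ for all $t\ge3T/4$. By the Berry–Esseen theorem, each event $\pm W(\lceil3T/4\rceil)\ge3\sqrt{qT}$ has probability $\gtrsim1$. By Kolmogorov's inequality, $W$ subsequently moves by less than $\sqrt{qT}$ with probability at least $3/4$. Hence $\mathbb P(E^\pm)\gtrsim1$. Both events are independent of the history through period $u$.

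Suppose that $y\le y_0$ and $G\cap E^-$ occurs. Every late target is then missed by at least $\sigma$, and at least $\sigma$ type $i$ arrivals were rejected by period $u$. Accepting $\sigma$ of them saves at least $\sigma LK/4-\sigma LK/8$.

Suppose instead that $y>y_0$ and $G\cap E^+$ occurs. Reject $\sigma$ of the type $i$ arrivals accepted in $[1,3u/4]$, and accept all those after $u$. Every late target is now met. Each removed unit was charged in at least $k_1/4\ge K/12$ epochs, so the saving is at least $\sigma LK/48$.

Each resource therefore contributes $\gtrsim LK\sqrt{T/m}$ in expectation. ∎

### 3.2 The Cost of Learning

After one epoch, a forecast of consumption over the whole horizon can err by about $T\sqrt{m/N}=\sqrt{mKT}$ units. Each unit can cost $KL$, which suggests regret $LK^{3/2}\sqrt{mT}$. When $m\ge K$, this loss is nearly unavoidable.

**Proposition 2.** *If $K\ge2$ and $T\ge C_0m^7$, then*
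$$\mathcal R\gtrsim LK\sqrt{\frac{m\min\{m,K\}\,T}{\log 2m}}.$$

The proof, in Appendix A, forces any correction of the forecast to pass through a long chain of resources. The next section shows that corrections can be made much more cheaply when resources are few.

## 4. Main Result

### 4.1 Algorithm Description

**Tie-breaking.** The algorithm adds independent $\mathrm{Unif}[0,L/T]$ noise to each $c_i^t$ with $i\in[m]$. This changes the regret by at most $L$. Throughout Section 4, $P$ denotes the law of the perturbed arrivals. For $\mu\in\mathbb R^{\mathcal O}$, let $\psi(c,\mu)=\min_i(c_i+\mu_i)$, and let $I(c,\mu)$ be the smallest minimizing index. For each fixed $\mu$, the minimizer is $P$-almost surely unique.

**The fluid program.** Suppose consumption after epoch $s$ is $z\in\mathbb R^m$. A *plan* $y=(y_k)_{k>s}$ specifies, for each remaining epoch, a randomized choice $y_k$ of a feasible option for an arrival $c\sim P$. Its trajectory and cost are
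$$z_{ki}=z_i+N\sum_{s<k'\le k}\mathbb P(y_{k'}=i),\qquad \mathcal C(y)=\sum_{k>s}\Big(N\,\mathbb E c_{y_k}+\sum_ih_{ki}(z_{ki})\Big).$$
The value $J_s(z)=\inf_y\mathcal C(y)$ is convex in $z$ and $(K-s)L$-Lipschitz in the $\ell_1$ norm.

Multipliers $\lambda_{ki}\in[-L,L]$ define *prices* $\mu_{ki}=\sum_{k'\ge k}\lambda_{k'i}$, with $\mu_{k0}=0$ and $\mu_{K+1}=0$. Writing $h^*$ for the convex conjugate, let
$$\mathcal D(\lambda)=\mu_{s+1}\cdot z+\sum_{k>s}\Big(N\,\mathbb E\psi(c,\mu_k)-\sum_ih_{ki}^*(\lambda_{ki})\Big).$$
Summation by parts gives
$$\mathcal C(y)-\mathcal D(\lambda)=N\sum_k\mathbb E\big[c_{y_k}+\mu_{k,y_k}-\psi(c,\mu_k)\big]+\sum_{k,i}\big[h_{ki}(z_{ki})+h^*_{ki}(\lambda_{ki})-\lambda_{ki}z_{ki}\big].\tag{2}$$
Every bracket is nonnegative. We call $(y,\lambda)$ an *optimal pair* if all brackets vanish. This means that $y_k$ minimizes $c_i+\mu_{ki}$ almost surely and that $\lambda_{ki}\in\partial h_{ki}(z_{ki})$.

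**Lemma 1.** *An optimal pair exists for $P$ and for every empirical distribution. Moreover, $J_0(0)\le\mathbb E[V^{\rm off}]$.*

*Proof.* For an empirical distribution, these are the first-order conditions of a convex program over a finite product of simplices.

For $P$, the function $\mathcal D$ is concave, upper semicontinuous, and equal to $-\infty$ outside the cube of multipliers. It therefore has a maximizer. Because there are no ties, $\mathbb E\psi(c,\mu)$ is differentiable, with partial derivatives $\mathbb P(I(c,\mu)=i)$. Optimality thus gives $z_{ki}\in\partial h_{ki}^*(\lambda_{ki})$ for the plan $y_k=I(c,\mu_k)$, which is equivalent to $\lambda_{ki}\in\partial h_{ki}(z_{ki})$.

Finally, the inequality $h(Z)\ge\lambda Z-h^*(\lambda)$ gives
$$V^{\rm off}\ge\sum_t\psi(c^t,\mu_{\lceil t/N\rceil})-\sum_{k,i}h^*_{ki}(\lambda_{ki}).$$
Take expectations, using the optimal multipliers for $J_0(0)$. ∎

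**Sparse certificates.** The next lemma selects the assignments to be postponed.

**Lemma 2.** *Let $W\ge0$ be weights on the pairs of distinct options, and let $R>0$. One can compute numbers $\beta(e)\in[0,1]$ such that:*

1. *$\sum_e\beta(e)W(e)\le mR$;*
2. *if $S\subseteq\mathcal O$ separates some pair with $\beta<1$, then the pairs separated by $S$ have total $\beta W$-weight at least $R$.*

*Proof.* Start with $W'=0$. For $R$ units of time, maintain a maximal forest among the pairs with $W'<W$, and raise $W'$ at unit speed on its edges. Recompute the forest whenever an edge saturates. Set $\beta=W'/W$, with $0/0=1$.

A forest has at most $m$ edges, which proves the first claim. If $\beta(e)<1$, the endpoints of $e$ were connected in every forest. So every forest had an edge separated by $S$, which proves the second. ∎

**Algorithm 1: Re-Solving with Certified Proxy Assignments.** The subroutine $\mathrm{Rule}(s,b,\nu)$ uses the first $\nu$ arrivals to build a rule for the *block* of epochs $\mathcal B_0=\{s+1,\dots,\min\{s+b,K\}\}$.

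1. Let $\hat P$ be the empirical distribution of these arrivals. Find an optimal pair $(\hat y,\hat\lambda)$ for $\hat P$, starting from $Z(t_s)$. Denote its trajectory by $\hat z$ and its prices by $\hat\mu$. The proxy assignment of an arrival $c$ for epoch $k$ is $\hat I_k=I(c,\hat\mu_k)$.
2. Set
$$\ell=\max\Big\{0,\Big\lfloor\log_2\frac K{2mb}\Big\rfloor\Big\},\qquad\bar\epsilon=T\sqrt{m/\nu},\qquad R=\ell\bar\epsilon.$$
For $j=1,\dots,\ell$, let the *window* $\mathcal B_j$ consist of the $2^jb$ epochs following $\mathcal B_{j-1}$.
3. Let $\kappa_0,\dots,\kappa_\ell$ be independent, with $\kappa_j$ uniform on $\mathcal B_j$, and write $I_j=\hat I_{\kappa_j}$. For each $j\in[\ell]$, obtain $\beta_j$ from Lemma 2 with weights
$$W_j(e)=2^{j-1}bN\;\mathbb P_{c\sim\hat P}\big(\{I_{j-1},I_j\}=e\big).$$
4. To assign an arrival in epoch $k\in\mathcal B_0$, set $\kappa_0=k$ and draw $\kappa_1,\dots,\kappa_\ell$ afresh. Independently *flag* each $j\in[\ell]$ having $I_{j-1}\ne I_j$ with probability $\beta_j(\{I_{j-1},I_j\})$. Let $j^*$ be the largest flagged index, or $0$ if none is flagged. Choose $X=I_{j^*}$.

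The algorithm picks a cheapest option in period 1. In each later period $t$ of epoch 1, it uses $\mathrm{Rule}(0,1,\nu)$, where $\nu$ is the largest power of two not exceeding $t-1$. Then, for each $s=1,2,4,\ldots$ below $K$, it uses $\mathrm{Rule}(s,s,sN)$ throughout the corresponding block.

In total it solves $O(\log 2T)$ convex-cost flow problems. By the choice of $\ell$,
$$K<4m2^\ell b,\qquad\text{and}\qquad 2m2^\ell b\le K\ \text{ if }\ell\ge1.\tag{3}$$
Since $s\le b$ in every call, all windows lie within the horizon, and $|\mathcal B_0|=b$ whenever $\ell\ge1$.

### 4.2 Performance Guarantee and Analysis

**Theorem 1.** *For every instance, Algorithm 1 satisfies*
$$\mathbb E[\mathrm{Reg}]\lesssim LK\sqrt{m\min\{m,K\}\,T}.$$

Together with Section 3, this gives the following.

**Corollary 1.** *For fixed $m$, we have $\mathcal R=\Theta(LK\sqrt T)$ uniformly over $T\ge C_0m$ and $2\le K\le T$. For all $m$, all $K\ge2$ and all $T\ge C_0m^7$, Theorem 1 is tight within a factor $O(\sqrt{\log2m})$.*

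#### 4.2.1 Proof outline

We bound the loss from following one rule on its block and then continuing optimally under $P$. Each level of the difference between the continuation's prices and the estimated prices defines a cut. Lemma 4 lets us pay for each level in one of two ways: by the flow that the continuation sends across the cut, or by the block's assignments that are stranded on its expensive side.

Lemma 5 shows that the first quantity is essentially at most the forecast error. Lemma 6 shows that the second is smaller by a factor $2^{-l}$ when the level is at distance of order $2^lbL$ from all $m+1$ initial price differences. The levels failing this condition have total length $O(m2^lbL)$. As a result, a unit of forecast error costs about $\ell mbL$ rather than $KL$.

#### 4.2.2 Proof of Theorem 1

Fix one call of $\mathrm{Rule}(s,b,\nu)$. Let $\varepsilon_1$ and $\varepsilon_2$ be the suprema of $|P-\hat P|$ over the respective classes of sets
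$$\Big\{c:\min_{i\in S}(c_i+\mu_i)<\min_{i\notin S}(c_i+\mu_i)\Big\},\qquad\big\{c:(I(c,\mu),I(c,\mu'))\in E\big\}.$$
Here $\mu,\mu'\in\mathbb R^{\mathcal O}$, $S\subseteq\mathcal O$ and $E\subseteq\mathcal O^2$. The *forecast error* is $\epsilon=T(\varepsilon_1+\varepsilon_2/m)$.

**Lemma 3.** *We have $\mathbb E\epsilon\lesssim\bar\epsilon$, and $\mathbb P(\epsilon>\mathbb E\epsilon+x\bar\epsilon)\le e^{-x^2/2}$ for all $x\ge0$.*

*Proof.* Fix $d$ arrivals, and consider their labelings $I(\cdot,\mu)$. Adding $i\delta$ to $\mu_i$, for small $\delta>0$, preserves the labeling and makes every minimizer unique. The labeling is therefore the unique cheapest assignment of these arrivals with its vector of counts. Hence there are at most $\binom{d+m}m$ labelings.

On these arrivals, a set in the first class equals $\{c:I(c,\mu+\delta\mathbf 1_S)\in S\}$ for small $\delta$. The two classes thus have at most $2^{m+1}\binom{d+m}m$ and $2^{(m+1)^2}\binom{d+m}m^2$ traces. Their VC dimensions are consequently $O(m)$ and $O(m^2)$.

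A class of VC dimension at most $v$ satisfies $\mathbb E\sup|P-\hat P|\lesssim\sqrt{v/\nu}$ (Vershynin 2018, Theorem 8.3.23). This proves the first claim. Changing one sample changes $\epsilon$ by at most $2T/\nu$, so McDiarmid's inequality proves the second. ∎

Through Lemma 6, the sample and the starting state are fixed. Probabilities refer to a fresh arrival $c\sim P$, a uniform $\kappa_0\in\mathcal B_0$, and the rule's randomness.

We record three consequences of the definition of $\epsilon$. The choice $\hat y_k$ lies in $S$ if $S$ is strictly cheaper than its complement at prices $\hat\mu_k$, and outside $S$ if the reverse holds. Since $P$ has no ties,
$$\big|\mathbb P_{c\sim\hat P}(\hat y_k\in S)-\mathbb P(\hat I_k\in S)\big|\le\epsilon/T.\tag{4}$$
Next, the laws of $(I_{j-1},I_j)$ under $P$ and $\hat P$ are within $\varepsilon_2$ in total variation, and $2^{j-1}bN\le T/m$ by (3). Lemma 2 therefore gives
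$$2^{j-1}bN\,\mathbb P(j\text{ is flagged})\le mR+\epsilon.\tag{5}$$
Likewise, whenever $S$ separates a pair with $\beta_j<1$,
$$2^{j-1}bN\,\mathbb P(j\text{ is flagged and }S\text{ separates }I_{j-1},I_j)\ge R-\epsilon.\tag{6}$$

Let $\tau=|\mathcal B_0|N$. We will bound the cost of the substitutions in terms of
$$\Gamma:=\tau bL\,\mathbb E\big[2^{j^*}\mathbf 1\{j^*\ge1\}\big]\le2\ell bL(mR+\epsilon),\tag{7}$$
where the inequality follows from (5).

**Comparing prices.** Let $\tilde y$ be the plan that follows the rule on $\mathcal B_0$ and then follows an optimal pair for $P$. Let $\tilde z$ be its trajectory. The *loss* of the rule is
$$\mathcal E=\mathcal C(\tilde y)-J_s(Z(t_s)).$$
After the block, let $\tilde\lambda$ be the multipliers of that optimal pair. On the block, choose any $\tilde\lambda_{ki}\in\partial h_{ki}(\tilde z_{ki})$. With $\tilde\mu$ denoting the resulting prices, define
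$$\tilde I_k=I(c,\tilde\mu_k),\qquad\Delta_{ki}=\tilde\mu_{ki}-\hat\mu_{ki},\qquad\phi_k=\psi(c,\tilde\mu_k)-\psi(c,\hat\mu_k).$$
Evaluating each minimum at the other's minimizer gives
$$\Delta_{k,\tilde I_k}\le\phi_k\le\Delta_{k,\hat I_k}.\tag{8}$$
Both $\Delta_{ki}$ and $\phi_k$ change by at most $2L$ per epoch. Therefore
$$\Delta_{ki}\text{ and }\phi_k\text{ vary by at most }\delta_j:=2^{j+2}bL\text{ over }k\in\mathcal B_0\cup\dots\cup\mathcal B_j.\tag{9}$$

For a level $a\in\mathbb R$, let $S_k=\{i\in\mathcal O:\Delta_{ki}>a\}$. Define
$$\begin{aligned}
f_k(a)&=N\,\mathbb P(\hat I_k\in S_k,\ \tilde I_k\notin S_k)\qquad\text{for }k\text{ after the block},\\
H(a)&=\sum_{k>s}\sum_{i\in[m]}|\tilde z_{ki}-\hat z_{ki}|\,\mathbf 1\{i\in S_k\triangle S_{k+1}\},\\
\Phi_j(a)&=\tau\,\mathbb P(j^*=j,\ \phi_{\kappa_0}\le a<\Delta_{\kappa_0,X})\qquad\text{for }0\le j\le\ell,\\
M(a)&=\tau\,\mathbb P(I_0\in S_{\kappa_0},\ X\notin S_{\kappa_0}).
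\end{aligned}$$
The flow across the cut is $F=H+\sum_kf_k$, and the stranded mass is $\Phi=\sum_{j\ge0}\Phi_j$. We also write $\Phi_+=\sum_{j\ge1}\Phi_j$ and, for $j\ge1$, $F_j=\sum_{k\in\mathcal B_j}f_k$. All these functions vanish when $|a|>2KL$.

**Lemma 4.** *For every Borel set $A\subseteq\mathbb R$,*
$$\mathcal E\le4\Gamma+\int_A\Phi+\int_{A^c}F.$$

*Proof.* Let $\chi(x)=\int_0^x\mathbf 1_A$ and $\bar\chi(x)=x-\chi(x)$. Both are nondecreasing and 1-Lipschitz. Set
$$\mu^\circ_{ki}=\hat\mu_{ki}+\chi(\Delta_{ki})=\tilde\mu_{ki}-\bar\chi(\Delta_{ki}).$$
These prices come from multipliers $\lambda^\circ_{ki}$ lying between $\hat\lambda_{ki}$ and $\tilde\lambda_{ki}$. Weak duality gives $\mathcal E\le\mathcal C(\tilde y)-\mathcal D(\lambda^\circ)$. We bound the brackets in (2).

*Deviation terms.* Suppress the indices $k,i$. The function $\lambda\mapsto h(\tilde z)+h^*(\lambda)-\lambda\tilde z$ is convex and vanishes at $\tilde\lambda$. At $\hat\lambda$ it equals
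$$h(\tilde z)-h(\hat z)-\hat\lambda(\tilde z-\hat z)\le(\tilde\lambda-\hat\lambda)(\tilde z-\hat z).$$
Its value at $\lambda^\circ$ is therefore at most $|\tilde\lambda-\lambda^\circ|\,|\tilde z-\hat z|$. The first factor is the measure of the part of $A^c$ between $\Delta_{ki}$ and $\Delta_{k+1,i}$. These terms sum to at most $\int_{A^c}H$.

*Assignments after the block.* Suppress $k$, and let $i$ minimize $c_i+\mu_i^\circ$. We may assume $\Delta_i\le\Delta_{\hat I}$, since otherwise $\hat I$ is also a minimizer. As $\tilde I$ is optimal at prices $\tilde\mu$,
$$c_{\tilde I}+\mu^\circ_{\tilde I}-c_i-\mu_i^\circ\le\bar\chi(\Delta_i)-\bar\chi(\Delta_{\tilde I})\le\bar\chi(\Delta_{\hat I})-\bar\chi(\Delta_{\tilde I}).$$
By (8), epoch $k$ contributes at most $\int_{A^c}f_k$.

*Assignments in the block.* Suppress $k=\kappa_0$, and put $\bar c_i=c_i+\hat\mu_i-\psi(c,\hat\mu)\ge0$. For every $i$,
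$$\bar c_i+\chi(\Delta_i)\ge\chi(\bar c_i+\Delta_i)\ge\chi(\phi).$$
The bracket is thus at most $\bar c_X+\chi(\Delta_X)-\chi(\phi)$. The last two terms together contribute at most $\int_A\Phi$. If $j^*=0$, then $\bar c_X=0$. Otherwise $X$ is optimal at prices $\hat\mu_{\kappa_{j^*}}$, so $\bar c_X\le2L|\kappa_{j^*}-\kappa_0|\le\delta_{j^*}$. This contributes at most $4\Gamma$. ∎

We next bound the flow across each cut.

**Lemma 5.** *There is a function $U\ge0$ with $\int U\le8\Gamma$ such that, at every level,*
$$\sum_{j>l}\Phi_j\le U+2^{-l-1}\sum_{j>l}F_j\qquad(0\le l\le\ell),\tag{10}$$
$$F/2+M\le\epsilon+U.\tag{11}$$

*Proof.* For $j\ge1$, let
$$U_j(a)=\tau\,\mathbb P\big(j^*=j,\ a\in[\phi_{\kappa_0},\phi_{\kappa_0}+\delta_j)\cup[\Delta_{\kappa_0,X}-\delta_j,\Delta_{\kappa_0,X})\big),$$
and put $U=\sum_jU_j$. Then $\int U\le\sum_{j\ge1}2\delta_j\tau\,\mathbb P(j^*=j)=8\Gamma$.

An outcome counted by $\Phi_j$ but not by $U_j$ has $X=I_j$. By (8) and (9), it satisfies
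$$\Delta_{\kappa_j,\tilde I_{\kappa_j}}\le\phi_{\kappa_j}\le a<\Delta_{\kappa_j,I_j}.$$
This has probability at most $F_j/(2^jbN)$. Hence $\Phi_j\le U_j+2^{-j}F_j$, which proves (10).

For (11), let $\sigma_{ki}=\mathbf 1\{\Delta_{ki}>a\}-\mathbf 1\{0>a\}$, so that $\sigma_{k0}=0$ and $\sigma_{K+1}=0$. If $\sigma_{ki}>\sigma_{k+1,i}$, then $\tilde\lambda_{ki}>\hat\lambda_{ki}$, and monotonicity of subgradients gives $\tilde z_{ki}\ge\hat z_{ki}$. The opposite case is symmetric. Summing by parts and applying (4),
$$\begin{aligned}
H&=\sum_{k,i}(\sigma_{ki}-\sigma_{k+1,i})(\tilde z_{ki}-\hat z_{ki})\\
&=N\sum_{k>s}\big[\mathbb P(\tilde y_k\in S_k)-\mathbb P_{c\sim\hat P}(\hat y_k\in S_k)\big]\\
&\le\epsilon+N\sum_{k>s}\big[\mathbb P(\tilde y_k\in S_k)-\mathbb P(\hat I_k\in S_k)\big].
\end{aligned}$$
By (8), an epoch $k$ after the block contributes $-f_k$ to the last expression. The block contributes
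$$\tau\,\mathbb P(X\in S_{\kappa_0},\ I_0\notin S_{\kappa_0})-M.$$
This event forces $j^*\ge1$ and, by (8), $\phi_{\kappa_0}\le a$. Thus $F+M\le\epsilon+\Phi_+$. Finally, (10) with $l=0$ gives $\Phi_+\le U+F/2$. ∎

Call a level $a$ *$l$-clean* if $|a-\Delta_{s+1,i}|>2\delta_l$ for every $i\in\mathcal O$. The certificates ensure that little mass is stranded at such levels.

**Lemma 6.** *Suppose $8\epsilon<R$ and $1\le l\le\ell$. If $a$ is $l$-clean and $U(a)\le\epsilon$, then*
$$\Phi(a)\le U(a)+2^{2-l}\epsilon.$$

*Proof.* At this level, Lemma 5 gives $F\le4\epsilon$, $M\le2\epsilon$ and $\Phi_+\le3\epsilon$. Let $\mathcal B=\mathcal B_0\cup\dots\cup\mathcal B_l$. By (9), the sets $S_k$ with $k\in\mathcal B$ all equal one set $S$, and $|\Delta_{ki}-a|>\delta_l$ for all such $k$ and all $i$.

Call an arrival *exposed* if $\phi_k\le a$ for some $k\in\mathcal B$. By (8) and (9), an exposed arrival has $\Delta_{k,\tilde I_k}\le a+\delta_l$ for every $k\in\mathcal B$, and hence $\tilde I_k\notin S$. Consequently,
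$$2^jbN\,\mathbb P(\text{exposed},\ I_j\in S)\le F_j\qquad(1\le j\le l).\tag{12}$$
Also, if $I_j\notin S$ for some $0\le j\le l$, then $\phi_{\kappa_j}\le\Delta_{\kappa_j,I_j}<a-\delta_l$. In that case $\phi_{\kappa_0}\le a$, and in particular the arrival is exposed.

We claim that the left side of (6) is at most $7\epsilon$ for every $j\le l$. For $j\ge2$, a separated pair has one member outside $S$ and one inside. So (12) bounds the left side by $F_{j-1}+F_j/2\le4\epsilon$.

For $j=1$, the outcomes with $I_0\notin S$ and $I_1\in S$ contribute at most $F_1/2\le2\epsilon$. In the remaining outcomes, index 1 is flagged, $I_0\in S$ and $I_1\notin S$. Thus $j^*\ge1$ and $\phi_{\kappa_0}\le a$. Such an outcome is counted by $M$ if $X\notin S$, and by $\Phi_+$ if $X\in S$. These outcomes contribute at most $5\epsilon$, which proves the claim.

Since $7\epsilon<R-\epsilon$, it follows from (6) that $\beta_j=1$ on every pair separated by $S$, for all $j\le l$. An unflagged index $j\le l$ therefore has $I_{j-1}$ and $I_j$ on the same side of $S$. So $j^*\le l$ and $X\in S$ together imply $I_l\in S$, and (12) gives
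$$\sum_{j\le l}\Phi_j\le bN\,\mathbb P(\text{exposed},\ I_l\in S)\le2^{-l}F_l.$$
Adding (10) yields $\Phi\le U+2^{-l}F\le U+2^{2-l}\epsilon$. ∎

We now integrate over levels and average over the sample. The preceding lemmas hold for every starting state, so the dependence of $Z(t_s)$ on the sample causes no difficulty.

**Proposition 3.** *Every call of $\mathrm{Rule}(s,b,\nu)$ satisfies*
$$\mathbb E[\mathcal E]\lesssim KL\,(1+\ell)^22^{-\ell}\,T\sqrt{m/\nu}.$$

*Proof.* Taking $A=\emptyset$ in Lemma 4 and using (11), we always have
$$\mathcal E\le20\Gamma+8KL\epsilon.\tag{13}$$
If $\ell=0$, then $\Gamma=0$, and Lemma 3 finishes the proof.

Suppose that $\ell\ge1$ and $8\epsilon<R$. The levels that are not $l$-clean have measure at most $4(m+1)\delta_l\lesssim m2^lbL$. Let $A$ be the set of 1-clean levels at which $U\le\epsilon$. Outside $A$, either $U>\epsilon$ and $F\le4U$, or the level is not 1-clean and $F\le4\epsilon$. Hence
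$$\int_{A^c}F\lesssim\Gamma+mbL\epsilon.$$
Partition $A\cap[-2KL,2KL]$ according to the largest $l\le\ell$ for which the level is $l$-clean. Part $l$ has measure $\lesssim m2^lbL$. For $l<\ell$ this holds because its levels are not $(l+1)$-clean, and for $l=\ell$ it follows from (3). Lemma 6 then gives
$$\int_A\Phi\lesssim\Gamma+\ell mbL\epsilon.$$
Combine these bounds with Lemma 4 and (7), and use (13) when $8\epsilon\ge R$. For every sample,
$$\mathcal E\lesssim\ell mbL(\ell\bar\epsilon+\epsilon)+KL\,\epsilon\,\mathbf 1\{8\epsilon\ge\ell\bar\epsilon\}.$$
By (3), $mb\le K2^{-\ell}$. The Gaussian tail in Lemma 3 gives $\mathbb E[\epsilon\mathbf 1\{8\epsilon\ge\ell\bar\epsilon\}]\lesssim2^{-\ell}\bar\epsilon$. Taking expectations completes the proof. ∎

*Proof of Theorem 1.* Let $Q_s$ be the expected cost incurred through epoch $s$, plus $\mathbb EJ_s(Z(t_s))$. By Lemma 1, the expected regret on the perturbed instance is at most $Q_K-Q_0$.

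Consider a block starting after epoch $s=b\ge1$. Conditional on the past, its expected assignment cost and mean trajectory are those of $\tilde y$. The deviation costs in the block and the remaining fluid value have total Lipschitz constant at most $KL$. By (1), the block raises $Q$ by at most $\mathbb E[\mathcal E]+KL\sqrt{mbN}$. Proposition 3 bounds this by a constant times
$$KL(1+\ell)^22^{-\ell}\sqrt{mKT/b}+KL\sqrt{mbN}.\tag{14}$$

In epoch 1, let $\mathcal E^t$ be the loss from applying period $t$'s rule to the entire epoch. Let $v^t\in\mathbb R^m$ be the resulting fluid consumption. By (1),
$$\mathbb E\Big\|Z(N)-\frac1N\sum_{t\le N}v^t\Big\|_1\le\sqrt{mN}.$$
The function $z\mapsto\sum_ih_{1i}(z_i)+J_1(z)$ is convex and $KL$-Lipschitz. Therefore
$$Q_1-Q_0\le\frac1N\sum_{t\le N}\mathbb E[\mathcal E^t]+KL\sqrt{mN}.$$
The greedy rule has $\mathcal E^1\le2KLN$, because it minimizes assignment cost and its consumption is within $2N$ of any other rule's in $\ell_1$. For $t\ge2$, apply Proposition 3 with $\nu\ge(t-1)/2$. It follows that epoch 1 also obeys (14), with $b=1$.

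It remains to sum (14) over the powers of two $b\le K$, counting $b=1$ twice. The second terms sum to $O(KL\sqrt{mT})$.

If $\ell=0$, then $b\ge\max\{1,K/(4m)\}$. The corresponding first terms form a geometric series with sum $O(KL\sqrt{m\min\{m,K\}T})$.

A value $\ell\ge1$ can occur only if $K\ge4m$, and it occurs for at most one $b$. By (3), the corresponding first terms sum to at most a constant times
$$KLm\sqrt T\sum_{\ell\ge1}(1+\ell)^22^{-\ell/2}\lesssim KLm\sqrt T.$$
Adding the cost $L$ of tie-breaking proves the theorem. ∎

## 5. Conclusion

For a fixed number of resources, the minimax regret of throughput-constrained allocation is $\Theta(LK\sqrt T)$. This answers the question of Hssaine et al. (2024). For fixed $m$ and $L$, sublinear worst-case regret is therefore possible exactly when $K=o(\sqrt T)$.

Several questions remain. Our bounds in $m$ differ by $\sqrt{\log2m}$, and Proposition 2 requires a long horizon. The cut argument relies on unit consumption and on penalties that are separable across resources, so other rates may arise without these assumptions. Finally, Algorithm 1 stores its sample and solves convex programs. We do not know whether a method with updates as light as those of Hssaine et al. attains the same rate.

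## Appendix A. Proof of Proposition 2

Symbols introduced here are local to this appendix. Let $r=\lfloor\min\{m,K\}/8\rfloor$, and let $C_1$ be a large absolute constant. If $r<C_1\log2m$, Proposition 1 already gives the claim. Assume otherwise, so that $r$ and $m$ are large. Set
$$d=\lfloor m/2\rfloor,\quad k_0=\lfloor K/(4r)\rfloor,\quad\tau=k_0N,\quad u=Lk_0,\quad w=u/16,\quad q=1/(4r).$$
Then $T/(8r)\le\tau\le T/(4r)$ and $KL/8\le ru\le KL/4$.

### A.1 Construction

**Priors.** Let $D$ be the least even integer with $2^D\ge4d$, and let $M=\sqrt{Dd/(12\tau)}$. Since $T\ge m^7$, $D\le m$ and $r\le m/8$, we have $8r^2M\le1$.

We use Lemma 1 of Cai and Low (2011), rescaled, together with Bernstein's approximation bound quoted there. It provides probability measures $\Pi_0,\Pi_1$ on $[-M,M]$ whose first $D$ moments agree and which satisfy
$$\int|x|\,d\Pi_1-\int|x|\,d\Pi_0\gtrsim M/D.$$
Under hypothesis $h\in\{0,1\}$, draw $\theta_1,\dots,\theta_d$ independently from $\Pi_h$. Let
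$$\Theta=\frac1{4d}\sum_i\theta_i^+,\qquad\Theta_h=\mathbb E_h\Theta,\qquad G=\Theta_1-\Theta_0.$$
The standard deviation of $\Theta$ is at most $M/\sqrt d$. Because the first moments agree, $G\gtrsim M/D$. Writing $\mathcal N=KL(\sqrt{mT}+TM/\sqrt d)$, we obtain
$$GT\gtrsim\sqrt{mrT/D},\qquad\frac{\mathcal N}{ruGT}\lesssim\sqrt{\frac Dr}+\frac D{\sqrt m}.\tag{15}$$
The last ratio can be made arbitrarily small by the choice of $C_1$.

**Resources and types.** We use resources $\mathsf a_l,\mathsf b_l$ for $l\in[r]$, and $\mathsf s_i$ for $i\in[d]$. Any other resources are unused.

| Type | Probability | Default | Other feasible resources |
|---|---|---|---|
| $\alpha_l$, $l\in[r]$ | $q$ | $\mathsf a_l$ | $\mathsf b_l$ |
| $\beta_l$, $2\le l\le r$ | $q$ | $\mathsf b_l$ | $\mathsf a_{l-1}$ |
| $\beta_1$ | $q$ | $\mathsf b_1$ | every $\mathsf s_i$ |
| $\gamma_i$, $i\in[d]$ | $(1-\theta_i)/(4d)$ | $\mathsf s_i$ | none |
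| $\bar\gamma_i$, $i\in[d]$ | $(1+\theta_i)/(4d)$ | rejection | none |

Assigning $\alpha_l$ to $\mathsf b_l$ costs $u+w$; we call this a *diversion*. All other assignments are free. We let the policy see the type labels, which can only help it.

**Deviation costs.** For $k_0\le k<2k_0$, each $\mathsf b_l$ has $g(a)=L(1-a)$. For $k\in\mathcal K=\{k:k>K/2\}$, each used resource $v\ne\mathsf a_r$ has the *shortage cost* $g(a)=L(\rho_v-a)^+$. The targets are $1/(4d)$ for $\mathsf s_i$, $q-\Theta_0$ for $\mathsf b_1$, and $q$ for the others. All remaining deviation costs are zero. None of these functions depends on $h$ or $\theta$.

The linear costs amount to a rebate on assignments to the resources $\mathsf b_l$. The rebate equals $u$ through period $\tau$, always lies in $[0,u]$, and vanishes after period $2\tau$.

Define the *excess cost* of a solution as its total cost minus the linear costs of the all-default solution on the same arrivals. This subtraction does not affect regret. Let $Y$ and $Y'$ count the diversions in periods $[1,2\tau]$ and $(2\tau,T]$. Then
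$$\text{excess cost}\ge wY+(u+w)Y'+\text{shortage costs}.\tag{16}$$

### A.2 Analysis

**The hypotheses are initially hard to distinguish.** Consider the first $2\tau$ arrivals. Condition on their labels, with $\gamma_i$ and $\bar\gamma_i$ merged for each $i$. These merged labels have the same law under both hypotheses. What remains is, independently for each $i$, a sequence of $n_i$ signs that are i.i.d. with mean $\theta_i$ given $\theta_i$.

Relative to uniform signs, this sequence has density $\prod_e(1+\theta_ix_e)$. Expand the product in the orthonormal monomials, and average over $\Pi_h$. The two resulting densities agree through degree $D$, so their squared $L^2$ distance is at most $4\sum_{j>D}\binom{n_i}jM^{2j}$.

We have $\mathbb E\binom{n_i}j\le(\tau/d)^j/j!$ and $j!\ge(j/e)^j$. The total variation distance between the two laws of the first $2\tau$ arrivals is therefore at most
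$$d\Big(\sum_{j>D}\frac{(D/12)^j}{j!}\Big)^{1/2}\le d\,2^{-D}\le\frac14.\tag{17}$$

**The offline cost.** Given $\theta$, put $x=(\Theta-\Theta_0)^+T$. Follow the defaults, with these independent random changes:

- In $[1,\tau]$, divert each $\alpha_l$ arrival with probability $x/(q\tau)$.
- In $(2\tau,3\tau]$, send each $\beta_l$ arrival, $l\ge2$, to $\mathsf a_{l-1}$ with the same probability.
- Send each $\beta_1$ arrival to $\mathsf s_i$ with probability $3\theta_i^+/(4dq)$ in $(2\tau,3\tau]$, and with probability $\theta_i^+/(4dq)$ afterward.

These probabilities are valid because $8r^2M\le1$. For $k\in\mathcal K$ we have $t_k\ge3\tau$. At that time, the expected consumption is at least $t_k/(4d)$ for $\mathsf s_i$. It is $qt_k+x-\Theta t_k\ge(q-\Theta_0)t_k$ for $\mathsf b_1$, and $qt_k$ for every other resource with a shortage cost.

All targets are thus met in expectation, and (1) bounds the expected shortage cost by $KL\sqrt{mT}$. The diversions have expected excess cost $rwx$. Hence
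$$\mathbb E_h[\text{offline excess cost}]\le h\,rwGT+\mathcal N.\tag{18}$$

**The online cost.** Give the resources the prices
$$p(\mathsf b_l)=(r-l+1)(u+w),\qquad p(\mathsf a_l)=(r-l)(u+w),\qquad p(\mathsf s_i)=r(u+w)\mathbf 1\{\theta_i>0\}.$$
These lie in $[0,L|\mathcal K|]$, and $p(\mathsf a_r)=0$. The shortage costs are therefore at least
$$\frac1{|\mathcal K|}\sum_{k\in\mathcal K}\sum_{v\ne\mathsf a_r}p(v)\big(\rho_vt_k-Z_v(t_k)\big).$$
Let $\Xi$ be the value of this expression for the all-default solution. A diversion raises the price of the chosen resource by $u+w$. No other departure from a default raises it. So (16) shows that every solution has excess cost at least $(\Xi-uY)^+$.

Let $\bar t\ge T/2$ be the average of $t_k$ over $\mathcal K$. Given $\theta$, the variable $\Xi$ has mean $r(u+w)(\Theta-\Theta_0)\bar t$ and standard deviation at most $KL\sqrt T$. Thus $\mathbb E_1|\Xi-r(u+w)G\bar t|\le\mathcal N$, and every policy satisfies
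$$\mathbb E_1[\text{excess cost}]\ge\mathbb E_1\big[(ruGT/2-uY)^+\big]-\mathcal N.\tag{19}$$

**Combining the bounds.** The event $E=\{Y\le rGT/4\}$ depends only on the first $2\tau$ arrivals and the policy's randomness. If $\mathbb P_1(E)\ge1/2$, then (18) and (19) give
$$\mathbb E_1[\mathrm{Reg}]\ge ruGT/16-2\mathcal N.$$
Otherwise, (17) gives $\mathbb P_0(E^c)\ge1/4$. Then (16) and (18) give
$$\mathbb E_0[\mathrm{Reg}]\ge ruGT/256-\mathcal N.$$
In either case, (15) shows that for some $\theta$ the expected regret is $\gtrsim KL\sqrt{mrT/D}$. Since $r\gtrsim\min\{m,K\}$ and $D\lesssim\log2m$, the proposition follows. ∎
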